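\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\E{\mathbb{E}}
\newcommand\x{\mathbf{x}}
\newcommand\ba{\mathbf{a}}
\newcommand\bn{\mathbf{n}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\ad{ad}
\allowdisplaybreaks

\begin{document}
\title[Ruled surfaces in homogeneous three-manifolds]{Ruled surfaces of constant mean curvature in homogeneous three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Homogeneous three-manifold, ruled surface, minimal surface, helicoid}

\begin{abstract}
We prove that in every simply connected homogeneous Riemannian three-manifold, a minimal surface ruled by geodesics is a part of a helicoid. We also classify the ruled surfaces of nonzero constant mean curvature in all these spaces. In the Heisenberg group they are the vertical circular cylinders and one further surface for each $0<H<1/2$.
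\end{abstract}
\maketitle

\section{Introduction}

The isometry group of a simply connected homogeneous Riemannian three-manifold $M$ has dimension $6$, $4$ or $3$. In the first case $M$ is a space form. In the second it is one of the spaces $\E(\kappa,\tau)$, $\kappa\ne4\tau^2$, which fibre over a surface of constant curvature $\kappa$ with bundle curvature $\tau$. The Heisenberg group is $\mathrm{Nil}^3=\E(0,\frac12)$. The third case is the generic one. It consists of three-parameter families of Lie groups with left invariant metrics and includes $\mathrm{Sol}^3$. A surface in $M$ is \emph{ruled} if it is smoothly foliated by geodesics of $M$.

In the first part of this paper we treat the generic case. We prove in Theorem \ref{thm:groups} that every ruled minimal surface is then a part of a helicoid, as defined in \S\ref{sec:hel}. The only ruled surfaces of constant mean curvature $H\neq0$ are horizontal planes in certain non-unimodular groups. No assumption is made on the rulings, and the surface need not be complete or invariant. The geodesics of these groups are in general not elementary, so instead of expanding the mean curvature we continue it analytically along a ruling. In unimodular groups we examine it at the complex poles of the ruling, in the spirit of Kovalevskaya's work on the top. In the other groups we use the periods and the ends of the ruling.

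The model for this result is Catalan's theorem in $\R^3$; for the other space forms see \cite{La}, \cite{BDJ}. Kim, Koh, Lee, Shin and Yang \cite{K1} showed that the ruled minimal surfaces of $\mathrm{Nil}^3$ are planes, helicoids and hyperbolic paraboloids. The product spaces and the Berger spheres are treated in \cite{KKSY}, \cite{K2}. The closest earlier work is \cite{K3}, which completes the classification of ruled minimal surfaces for isometry groups of dimension $4$ and also studies helicoids in $\mathrm{Sol}^3$. Examples and special kinds of rulings in $\mathrm{Sol}^3$ appear in \cite{Lo}, \cite{LN}, and totally geodesic surfaces are classified in \cite{MS}. The recent preprint \cite{F} concerns solvable groups whose metrics have constant curvature. We know of no earlier classification for a three dimensional isometry group.

In the second part we extend the theorems of \cite{K1}, \cite{KKSY}, \cite{K2}, \cite{K3} on ruled minimal surfaces in $\E(\kappa,\tau)$ to arbitrary constant mean curvature. By Theorem \ref{thm:E}, ruled surfaces with $H\ne0$ other than vertical cylinders exist exactly when $4H^2<4\tau^2-\kappa$, and we determine all of them. They are invariant surfaces and so belong to families studied before, see \cite{FMP}, \cite{ER}, \cite{DDV}, \cite{Ka}. Theorem \ref{thm:all} collects the classification for every $M$ and every $H$.

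\section{Ruled surfaces and helicoids}

\subsection{The spaces}
By \cite{Mi}, \cite{MP}, if $M$ is not a space form it is of one of three types.
\begin{itemize}
\item[(U)] A unimodular Lie group with a positive orthonormal left invariant frame satisfying $[e_2,e_3]=\lambda_1e_1$, $[e_3,e_1]=\lambda_2e_2$, $[e_1,e_2]=\lambda_3e_3$, where $\lambda_1>\lambda_2>\lambda_3$.
\item[(N)] The group $\R^2\rtimes_A\R$ with coordinates $(\x,z)$ and metric $|e^{-zA}d\x|^2+dz^2$, where $\tr A\ne0$, $\det A\neq0$, and $A$ is not a multiple of a rotation. Here $e_3=\partial_z$, and $[e_3,v]=Av$ for $v$ in the abelian ideal $\R^2=e_3^\perp$, whose elements are called horizontal.
\item[(E)] $\E(\kappa,\tau)$ with $\kappa\neq4\tau^2$.
\end{itemize}
A star denotes the transpose. Inner and cross products are extended complex bilinearly. We write $f\asymp g$ if $|f/g|$ has a finite nonzero limit.

\subsection{Helicoids}\label{sec:hel}
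A \emph{half-turn} about a geodesic $\gamma$ is an isometry $R$ which fixes $\gamma$ pointwise and acts as $-1$ on its normal planes. Let $\varphi_s$ be a nontrivial one-parameter group of isometries with $R\varphi_sR=\varphi_{-s}$. We call the surface $\varphi_s(\gamma(t))$ a \emph{helicoid}. It is minimal, because the half-turn $\varphi_sR\varphi_{-s}$ preserves it and reverses its normal along $\varphi_s(\gamma)$. This argument is well known, see \cite{P}.

In type (U), the automorphism which fixes $e_i$ and negates $e_i^\perp$ is a half-turn. So the surfaces
\begin{equation}\label{helU}
g\exp(sY)\exp(te_i),\qquad g\in M,\quad 0\ne Y\perp e_i,
\end{equation}
are helicoids. In type (N) the map $(\x,z)\mapsto(-\x,z)$ is a half-turn, and the \emph{vertical planes} $\{\text{line}\}\times\R$ are helicoids. In type (E) every horizontal geodesic is the axis of a half-turn.

\subsection{Mean curvature}
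Let $\Sigma$ be a connected ruled surface of constant mean curvature $H=h/2$. Starting from an orthogonal trajectory of the rulings, we get a local parametrization $X(s,t)$ with
\[
T=X_t,\quad |T|=1,\quad \nabla_TT=0,\qquad J=X_s\ne0,\quad\ip JT=0 .
\]
We extend $X$ to all $t\in\R$. Then $J$ is a Jacobi field along each ruling. Put
\[
F=\ip JJ,\qquad \Phi=\ip{\nabla_JJ}{T\times J}.
\]
The rulings are asymptotic lines, so $\Phi=hF^{3/2}$ on the original patch. Since $\Phi$ and $F$ are analytic in $t$, the identity
\begin{equation}\label{cmc}
\Phi^2=h^2F^3
\end{equation}
holds for all real $t$ and under every analytic continuation along a ruling. The following is an immediate consequence.

\begin{lemma}\label{lem:growth}
Suppose that, on some continuation along a ruling, either $F$ has a simple zero, or $\Phi/|F|^{3/2}\to0$ along a sequence of points. Then $h=0$ and $\Phi\equiv0$.
\end{lemma}

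The surface $\Sigma$ is real analytic, and the surfaces in our lists are complete. (A helicoid has the complete metric $dt^2+F(t)ds^2$ unless $F$ has a real zero. Outside the space forms, this happens only for the smooth complete surface formed by the horizontal geodesics through a point of $\E(\kappa,\tau)$.) It therefore suffices to identify an open piece of $\Sigma$, and \emph{we shrink the interval of $s$ whenever convenient}. In particular, any given smooth function of $s$ may be assumed to vanish either identically or nowhere.

\subsection{Ruled surfaces in a Lie group}
If $M$ is a Lie group, we regard $T$ and $J$ as functions with values in the Lie algebra. Define the linear map $L$ by $[u,v]=L(u\times v)$. For left invariant fields the Koszul formula gives $\ip{\nabla_uu}{v}=\ip{[v,u]}{u}$. Hence
\begin{gather}
T_t=L^*T\times T,\qquad J_t+[T,J]=T_s,\label{lie}\\
\Phi=\det(T,J,J_s)-\ip{LT}{J}\,F.\label{Phi}
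\end{gather}
In type (U), $L=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$. In type (N) we write $T=P+we_3$ with $P$ horizontal, and the first equation reads $P_t=wA^*P$, $w_t=-\ip{AP}P$. Since $z_t=w$, we have
\begin{equation}\label{mom}
P=e^{zA^*}p,\qquad p=p(s)\in\R^2 .
\end{equation}

\section{Ruled surfaces in the groups of types (U) and (N)}

\subsection{Rulings of constant direction}

\begin{lemma}\label{lem:const}
In type {\rm(U)}, if $T_t\equiv0$ then $\Sigma$ is a part of a helicoid \eqref{helU}. In type {\rm(N)}, if $P\equiv0$ then $\Sigma$ is a part of a vertical plane, and if $w\equiv0$ it is a part of a plane $z=\mathrm{const}$.
\end{lemma}

\begin{proof}
In the first two cases $T=\pm e_i$ is independent of $s$, and $LT$ is parallel to $T$. So $J=e^{-t\ad T}Y(s)$ with $Y\perp T$, and $\Phi=e^{-t\tr\ad T}\det(T,Y,Y')$. It suffices to show that $Y$ has constant direction.

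Suppose that $\det(T,Y,Y')\neq0$. By \eqref{cmc}, $F$ is a multiple of a single exponential in $t$, and it is constant in type (U). In type (U) with $T=e_1$, say, we have $F_t=2(\lambda_2-\lambda_3)J_2J_3$, so $Y(s)$ lies on a coordinate axis. In type (N), $|e^{\mp tA}Y|^2$ is a single exponential only if $Y$ is an eigenvector of $A$. Here we use that nonreal eigenvectors of $A$ are not null, because $A$ is not a multiple of a rotation. In both cases $Y$ has constant direction, a contradiction.

If $w\equiv0$, then $P_t=0$ and $\ip{AP}P=0$. There are finitely many such unit vectors, so we may take $T=e_1$ and $Ae_1=\alpha e_2$, with $\alpha\ne0$. Then $J=J_2e_2+J_3e_3$, where $\partial_tJ_3=0$ and $\partial_tJ_2=\alpha J_3$, and
\[
\Phi=J_2\partial_sJ_3-J_3\partial_sJ_2+(\tr A)J_2F .
\]
If $J_3\ne0$, then $F$ has simple complex zeros and $\Phi$ has degree $3$ in $t$, contrary to Lemma \ref{lem:growth}. So $z_s=J_3=0$.
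\end{proof}

\subsection{Poles of the rulings}
Let $M$ be of type (U) and $T_t\ne0$. The equation $T_t=LT\times T$ is Euler's equation for a rigid body, and $C=\ip{LT}T$ depends only on $s$. We may assume that either $C$ is never an eigenvalue of $L$, or $C\equiv\lambda_2$. In the first case the components of $T$ are nonzero multiples of the Jacobi functions $\operatorname{sn},\operatorname{cn},\operatorname{dn}$, in some order, of an affine function of $t$, with modulus in $(0,1)$. In the second case they are multiples of $\sech,\tanh,\sech$ of such a function. In both cases $T$ is meromorphic in $t\in\C$, its poles are simple and move smoothly with $s$, and $T$ is odd about each pole.

Let $\ba$ be the residue at a pole $t_0(s)$, and put $\bn=L\ba$. The equations for $T$ give $\ip\ba\ba=\ip\bn\ba=0$ and $\bn\times\ba=-\ba$. Taking the cross product of the last relation with $\bn$ gives $\ip\bn\bn=-1$. Thus
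\[
a_i^2=-\prod_{j\ne i}(\lambda_i-\lambda_j)^{-1}\ne0 ,
\]
and $\ba$ does not depend on $s$. Moreover $[\ba,\bn]=\bn$. Since $\ad\ba$ is traceless, its eigenvalues are $0,1,-1$.

\begin{lemma}\label{lem:pole}
The field $J$ is meromorphic in $t\in\C$. At each pole $t_0$ of $T$, the field $K=J+cT$, where $c=t_0'(s)$, is holomorphic and $K(t_0)\in\C\ba$.
\end{lemma}

\begin{proof}
Put $u=t-t_0(s)$, and let $\partial_\sigma=\partial_s+c\partial_t$ be the derivative with $u$ fixed. Since $T=\ba/u+O(u)$, we have $T_\sigma=O(u)$. By \eqref{lie}, $K_u+[T,K]=T_\sigma$, that is,
\[
uK_u+(\ad\ba+O(u^2))K=O(u^2).
\]
A power series $\sum_{j\ge0}K_ju^j$ solves this regular singular system if and only if $K_0\in\ker\ad\ba=\C\ba$, $K_1\in\ker(1+\ad\ba)$, and the later coefficients satisfy a recursion. The recursion is uniquely solvable, since $j+\ad\ba$ is invertible for $j\geq2$. We obtain a two-parameter family of holomorphic solutions. The homogeneous system also has the solution $LT=\bn/u+O(u)$. Hence $K$ is the sum of $\alpha(s)LT$, for some $\alpha(s)$, and one of these holomorphic solutions.

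So $J$ is meromorphic, with at most a simple pole at $t_0$ and residue $\alpha\bn-c\ba$. In $J_s=J_\sigma-cJ_u$ we have $J_\sigma=O(u^{-1})$ and $J\times J_u=O(u^{-2})$. Therefore $\det(T,J,J_s)=O(u^{-3})$. On the other hand $\ip{LT}J=-\alpha u^{-2}+O(u^{-1})$ and $F=-\alpha^2u^{-2}+O(u^{-1})$. Thus $\Phi=-\alpha^3u^{-4}+O(u^{-3})$ while $F^3=O(u^{-6})$, and \eqref{cmc} gives $\alpha=0$.
\end{proof}

\subsection{Elliptic rulings}

\begin{lemma}\label{lem:ell}
In type {\rm(U)}, the case where $C$ is not an eigenvalue of $L$ does not occur.
\end{lemma}

\begin{proof}
Fix $s$. The poles of $T$ form one coset $t_0+\Lambda$ of a lattice, and
\[
T_i(t+\ell)=\chi_i(\ell)T_i(t),\qquad \ell\in\Lambda,
\]
where $\chi_1,\chi_2,\chi_3$ are the three nontrivial characters $\Lambda\to\{\pm1\}$; see \cite[Ch.~22]{WW}. We use two standard facts. An entire function with constant multipliers under $\Lambda$ is a multiple of an exponential. If its multipliers form a nontrivial character with values $\pm1$, it vanishes.

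Let $\mathcal V$ be the complex vector space of meromorphic Jacobi fields $I\perp T$ along the ruling with the following property: at each pole, for some constant $c$, the field $I+cT$ is holomorphic with value a multiple of the residue of $T$. By Lemma \ref{lem:pole}, $\mathcal V\ne0$. The matrix $R_\ell=\operatorname{diag}(\chi_i(\ell))$ is an orthogonal automorphism of the Lie algebra. So the commuting operators $I\mapsto R_\ell I(\cdot+\ell)$ preserve the finite dimensional space $\mathcal V$. Let $I\neq0$ be a common eigenvector. Then $I_i$ has multipliers $\chi\chi_i$ for some character $\chi:\Lambda\to\C\setminus\{0\}$. Let $c$ be the constant of $I$ at $t_0$.

If $c=0$, then $I$ is entire, so each $I_i$ is a multiple of an exponential. Since $I(t_0)\in\C\ba$ and all $a_i\ne0$, no $I_i$ vanishes. Then $I_1/I_2$ is a nonzero entire function with multipliers $\chi_3$, which is impossible.

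If $c\ne0$, put $K=I+cT$. Then $\ip II=\ip KK-c^2$ is holomorphic at $t_0$ with value $-c^2$. So $\ip II$ is a nonzero multiple of some $e^{2\omega t}$. The components of $\hat I=e^{-\omega t}I$ have multipliers $\hat\chi\chi_i$ with $\hat\chi^2=1$. If $\hat\chi=\chi_i$, then $\hat I_i$ is an elliptic function with exactly one simple pole modulo $\Lambda$, which is impossible. If $\hat\chi=1$, the components of $\hat I+ce^{-\omega t_0}T$ are entire with multipliers $\chi_i$, so they vanish. This contradicts $\ip IT=0$.
\end{proof}

\subsection{Rulings given by hyperbolic functions}

\begin{lemma}\label{lem:hyp}
Suppose that $M$ is of type {\rm(U)} with $T_t\neq0$ and $C\equiv\lambda_2$, or of type {\rm(N)} with $p(s)$ an eigenvector of $A^*$ for all $s$. Then $\Sigma$ is a part of a helicoid \eqref{helU} or of a vertical plane, respectively.
\end{lemma}

\begin{proof}
In type (U), the component of $T$ orthogonal to $e_2$ has a constant direction $f_1$, with $\ip{Lf_1}{f_1}=\lambda_2$, and we take $f_3=\pm e_2$. In type (N) we take $f_1=P/|P|$ and $f_3=\pm e_3$. Let $f_2=f_3\times f_1$. Choosing the sign and rescaling the metric, we have
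\[
[f_3,f_1]=f_1+\mu f_2,\qquad[f_3,f_2]=-\lambda f_1+bf_2,\qquad[f_1,f_2]=\lambda f_3 .
\]
In type (U), $b=-1$. In type (N), $\lambda=0$, $b\ne0$ and $(b,\mu)\ne(1,0)$. By \eqref{lie},
\[
T=\sech u\,f_1-\tanh u\,f_3,\qquad u=t-t_0(s).
\]
Let $c=t_0'$ and $\partial_\sigma=\partial_s+c\partial_t$, and write $J=xf_2+y\,f_2\times T$. A prime on $x,y$ denotes $\partial_u$. The field $K=J+cT$ satisfies $K_u=-[T,K]$, and $LT=\lambda T-b\sech u\,f_2$. So \eqref{lie} and \eqref{Phi} become
\begin{gather}
x'=bx\tanh u-\mu y,\qquad y'=\lambda x+y\tanh u-c\sech u,\label{xy}\\
\Phi=yx_\sigma-xy_\sigma+c(xy'-yx')+b\,x(x^2+y^2)\sech u.\label{Phixy}
\end{gather}
We claim that $x\equiv0$. Given this, \eqref{xy} yields $\mu=0$. Then $\Sigma$ is tangent to the subalgebra spanned by $f_1,f_3$, so it is a part of $g\exp(sf_1)\exp(tf_3)$, as asserted. Suppose from now on that $x\not\equiv0$.

\emph{Case 1: $\lambda=0$.} Here $y=m(s)\cosh u-c\sinh u$. If $y\equiv0$, then $c=0$ and $\Phi=bx^3\sech u$, contrary to Lemma \ref{lem:growth}. Otherwise $y\asymp e^{|u|}$ at one end at least. We take this end to be $u\to+\infty$; the other is treated in the same way. Note that
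\[
xy'-yx'=(1-b)xy\tanh u+\mu y^2-cx\sech u .
\]

If $\mu=0$, then $x=x_0(s)\cosh^bu$ and $b\ne0,1$. By \eqref{Phixy}, $\Phi=o(F^{3/2})$. Also $\Phi/x$ is $bx_0^2\cosh^{2b-1}u$ plus a linear combination of $\cosh u$, $\sinh u$ and $\sech u$. So $\Phi\not\equiv0$, contrary to Lemma \ref{lem:growth}.

If $\mu\neq0$, then $x=x_0(s)\cosh^bu+x_1$. Here $x_1$ is a particular solution, linear in $(m,c)$, with $x_1\sim\mu y/(b-1)$ for $b\ne1$ and $x_1\sim-\mu uy$ for $b=1$. If $b=1$, or if $b>1$ and $x_0\neq0$, then $|x/y|\to\infty$ and $x_\sigma=O(x)$, so $\Phi\sim bx^3\sech u$. In the remaining cases $x/y\to k=\mu/(b-1)\ne0$ and $x_\sigma=ky_\sigma+o(y)$. Then $yx_\sigma-xy_\sigma$ and $xy'-yx'$ are $o(y^2)$, while the last term of \eqref{Phixy} is $\asymp y^2$. In each case $0\ne\Phi=o(F^{3/2})$, which is again impossible.

\emph{Case 2: $\lambda\ne0$.} Now $M$ is of type (U), and $x=\ip K{f_2}$ is entire by Lemma \ref{lem:pole}. If $\mu=0$, then $x$ is a multiple of $\sech u$, so $x=0$. Hence $\mu\ne0$. Put $k^2=1-\lambda\mu\ne1$. From \eqref{xy} we get $x''=(k^2-2\sech^2u)x+\mu c\sech u$. Thus
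\[
x=\frac c\lambda\sech u+\alpha e^{ku}(\tanh u-k)+\beta e^{-ku}(\tanh u+k),
\]
where for $k=0$ the last function is replaced by $u\tanh u-1$.

If $k^2<1$, the residues of these three functions at $u=i\pi(n+\frac12)$, $n\in\mathbb Z$, are linearly independent sequences. Indeed they are nonzero multiples of $(-1)^n,e^{i\pi kn},e^{-i\pi kn}$, or of $(-1)^n,1,n+\frac12$. So $x=0$.

If $k>1$ and $\alpha\ne0$, let $u\to+\infty$. Then $x\asymp e^{ku}$, and $y,x',y',x_\sigma,y_\sigma$ are $O(x)$. So $\Phi\sim-xF\sech u$, contrary to Lemma \ref{lem:growth}. Thus $\alpha=0$, and likewise $\beta=0$. Since $x$ is entire, $x=0$. This proves the claim.
\end{proof}

\subsection{The remaining rulings in type (N)}\label{sec:N}
From here to the end of \S\ref{sec:pos}, $M$ is of type (N), $w\ne0$ on the patch, and $p(s)$ is neither zero nor an eigenvector of $A^*$. We shall reach a contradiction. Use $(s,z)$ as parameters and put $Q=\ip PP$. By \eqref{mom},
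\[
w^2=1-Q,\qquad \x_z=e^{zA}P/w,
\]
and differentiation shows that
\begin{equation}\label{cons}
w+\ip p{A\x}\quad\text{is constant along each ruling.}
\end{equation}
Now $\partial_s$ is taken with $z$ fixed. Put
\[
V=\x_s,\qquad v=e^{-zA}V,\qquad c=\ip Pv=\ip pV,\qquad S=\tfrac12(A+A^*).
\]
Then $J=v-cT$, $F=\ip vv-c^2$, and $\Phi=\ip{\nabla_vv-2c\nabla_vT}{T\times v}$. We have
\begin{gather*}
\nabla_vv=v_s+\ip{Av}ve_3,\qquad \nabla_vT=P_s-wSv+(w_s+\ip{Sv}P)e_3,\\
T\times v=w\,e_3\times v+\det(P,v)e_3 .
\end{gather*}
Using the identity $\ip{Sv}P\det(P,v)+Q\det(v,Sv)=c\det(P,Sv)$, we obtain
\begin{equation}\label{PhiN}
\begin{split}
\Phi&=w\det(v,v_s)-2c\big(w\det(v,P_s)+w_s\det(P,v)\big)+B,\\
B&=\ip{Av}v\det(P,v)+2c\det(v,Sv)-2c^2\det(P,Sv).
\end{split}
\end{equation}

Suppose $A$ has distinct eigenvalues $a,b$, with eigenvectors $E_a,E_b$ and dual basis $E^a,E^b$. Write $p=p_aE^a+p_bE^b$ and $V=V_aE_a+V_bE_b$. Then $p_ap_b\ne0$. If $V$ is independent of $z$, then
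\begin{equation}\label{B}
B=\beta_aV_a^3p_b\,e^{(b-3a)z}+\beta_bV_b^3p_a\,e^{(a-3b)z}+\cdots .
\end{equation}
The omitted terms have the exponents $-2a$, $-a-b$, $-2b$ (from the first two terms of $B$) and $0$, $\pm(a-b)$ (from the third). The constant $\beta_a=a\ip{E_a}{E_a}\det(E^b,E_a)$ is nonzero, because $E_a$ is not null and $E^b\perp E_a$. Likewise $\beta_b\ne0$.

\subsection{Periodic rulings}

\begin{lemma}\label{lem:neg}
The situation of \S\ref{sec:N} does not occur if $\det A<0$.
\end{lemma}

\begin{proof}
Let $a>0>b$. First note that, for a constant vector $V\neq0$ and a constant $k$, the identity
\begin{equation}\label{no}
\big(kwe^{-(a+b)z}+B\big)^2=h^2(\ip vv-c^2)^3
\end{equation}
is impossible. Indeed, if $V_b\ne0$, continue it to $z\to+\infty$. By \eqref{B}, $B\asymp e^{(a-3b)z}$, whereas $we^{-(a+b)z}$ and $v$ are $O(e^{-bz})$. If $V_a\ne0$, let $z\to-\infty$ instead.

The function $Q$ tends to $\infty$ at both ends of the real axis, and
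\[
Q_{zz}=2|A^*P|^2+(\tr A)Q_z-2(\det A)Q .
\]
So its only critical point is a minimum. Hence $1-Q$ has exactly two real zeros $z_-<z_+$, both simple. Along a ruling, $z$ oscillates between them, and in each period $\x$ increases by
\[
\Pi(p)=2\int_{z_-}^{z_+}\frac{e^{zA}P}{|w|}\,dz .
\]
This is analytic in $p$, being a contour integral. After $n$ periods $V$ is replaced by $V+n\Pi_s$. The coefficient of $n^6$ in \eqref{cmc} is then \eqref{no} with $k=0$ and $V=\Pi_s$. Therefore $\Pi(p(s))$ is a constant vector $\Pi_0$.

We have $\ip p{\Pi(p)}=2\int_{z_-}^{z_+} Q\,dz/|w|>0$, and $\ip p{A\Pi_0}=0$ by \eqref{cons}. So $\Pi_0\ne0$ and $p(s)$ stays on a line through the origin. Suppose $p(s)$ is not constant. By analyticity, $\Pi(\epsilon p)=\Pi_0$ for $0<\epsilon\le1$. But $\ip{\epsilon p}{\Pi(\epsilon p)}\geq2\int_{z_-}^{z_+}Q\,dz$ does not tend to $0$ with $\epsilon$, since $Q(z_+)=1$, $|Q_z|\le2\|A\|Q$, and $z_+-z_-$ increases. This is a contradiction.

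So $p$ is constant. Then $V\ne0$ is independent of $z$, and $P_s=0$, $w_s=0$. Now \eqref{cmc} itself is of the form \eqref{no}, with $k=\det(V,V_s)$.
\end{proof}

\subsection{The ends of the rulings}\label{sec:pos}
Let $\det A>0$. Replacing $z$ by $-z$ if necessary, we assume that the eigenvalues of $A$ have positive real parts. Continue $\x(s,z)$ along any path in the complex $z$-plane which avoids the zeros of $1-Q$ and ends with a real ray to $-\infty$. We call the result a \emph{branch}. On a branch, $w\to\pm1$ and $\x$ tends to a limit $\x_\infty(s)\in\C^2$.

\begin{lemma}\label{lem:end}
On every branch, $\x_\infty$ is independent of $s$.
\end{lemma}

\begin{proof}
Suppose that $U=\x_\infty'\ne0$. Put $u=e^{-zA}U$ and $\epsilon=\|e^{zA}\|$. Since
\[
v-u=\int_{-\infty}^ze^{(\zeta-z)A}\,\partial_s(P/w)(\zeta)\,d\zeta ,
\]
we have, as $z\to-\infty$,
\[
v-u,\ v_s-u_s,\ P,\ P_s=O(\epsilon),\qquad w\mp1,\ w_s,\ c-\ip pU=O(\epsilon^2).
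\]
In each case below we show that $0\neq\Phi=o(|F|^{3/2})$ along a sequence $z\to-\infty$, contrary to Lemma \ref{lem:growth}.

\emph{Case 1: the eigenvalues have the same real part $\alpha$.} Up to errors of polynomial growth in $z$, $F$ equals $\ip uu$ and $\Phi$ equals
\[
\Psi=\pm\det(u,u_s)+\ip{Au}u\det(P,u)+2\ip pU\det(u,Su).
\]
The functions $e^{2\alpha z}\ip uu$ and $e^{2\alpha z}\Psi$ are trigonometric polynomials if the eigenvalues are nonreal, and polynomials otherwise. It suffices to show that neither vanishes identically. For the first this holds because eigenvectors are not null. For the second, with nonreal eigenvalues, it follows from the two displayed terms of \eqref{B}.

If the eigenvalues coincide, then $A=\alpha I+N$ with $N\ne0=N^2$. The vector $N^*p$ is nonzero and orthogonal to $\ker N=\operatorname{im}N$. So the middle term of $e^{2\alpha z}\Psi$ has degree $4$ if $NU\ne0$, and degree $1$ if $NU=0$. The other terms have degree at most $2$ and $0$, respectively.

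\emph{Case 2: the eigenvalues are $a>b>0$, and $U_a\ne0$.} Then $F\asymp e^{-2az}$ and $\ip{Av}v\det(P,v)\asymp e^{(b-3a)z}$. All other terms of \eqref{PhiN} are $O(e^{-2az})$. So $\Phi\asymp e^{(b-3a)z}$.

\emph{Case 3: $a>b>0$, $U_a\equiv0$ and $U_b\ne0$.} Then $F\asymp e^{-2bz}$. Take $|E_b|=1$ and put $n=\det(E^b,E_b)$. One has $2\det(E_b,SE_b)=(a-b)n$, and $n=0$ exactly when $A$ is symmetric. The first two terms of $B$ equal $(bnp_bU_b^3+o(1))e^{-2bz}$ and $((a-b)np_bU_b^3+o(1))e^{-2bz}$. Since $\det(u,u_s)=0$, all other terms of \eqref{PhiN} are bounded. So $\Phi\asymp e^{-2bz}$ if $n\ne0$.

If $n=0$, the $E_a$-components of $v,v_s,P,P_s$ are all $O(e^{az})$. Then $\ip{Av}v\det(P,v)\asymp e^{(a-3b)z}$, and all other terms are $O(e^{(a-b)z})$. So $\Phi\asymp e^{(a-3b)z}$.
\end{proof}

\begin{lemma}\label{lem:pos}
The situation of \S\ref{sec:N} does not occur if $\det A>0$.
\end{lemma}

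\begin{proof}
It suffices to prove that $p(s)$ is constant. For then $V$ is independent of $z$, so $V=\x_\infty'=0$, which is absurd.

For $p\neq0$ let $z_0(p)$ be the smallest real zero of $1-Q$. Let $\Omega$ be the open set of $p$ for which this zero is simple. We may assume that $p(s)\in\Omega$ either for no $s$ or for all $s$.

In the first case, $P(z_0)$ is one of the finitely many unit vectors with $\ip{AP}P=0$. So $p(s)=e^{-\zeta(s)A^*}P_0$, with $P_0$ fixed and $\zeta$ smooth. The function $1-Q$ changes sign on the real axis, so it has a zero of odd order. Hence there are two branches on which $w$ has opposite limits. The difference $D(s)$ of their limits $\x_\infty$ is an integral of $e^{zA}P/w$ along a path from $-\infty$ to $-\infty$. Translating $z$ shows that $D(s)=e^{\zeta(s)A}D_0$ with $D_0$ constant. By \eqref{cons}, $\ip p{AD}=\pm2$, so $AD_0\ne0$. As $D$ is constant by Lemma \ref{lem:end}, so are $\zeta$ and $p$.

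In the second case take two branches which differ by one turn around $z_0$. Their limits differ by $\pm D(p(s))$, where
\[
D(p)=2\int_{-\infty}^{z_0}\frac{e^{zA}P}{|w|}\,dz
\]
is analytic on $\Omega$ and satisfies $\ip p{AD(p)}=2$. By Lemma \ref{lem:end}, $D(p(s))=D_0\ne0$ is constant. So $p(s)$ lies on the line $\mathcal L=\{p:\ip p{AD_0}=2\}$. Suppose $p(s)$ is not constant. Then $D=D_0$ on a whole component $\mathcal L_0$ of $\mathcal L\cap\Omega$. Consider
\[
I(p)=2\int_{-\infty}^{z_0}\frac Q{|w|}\,dz\in(0,\infty].
\]
This function is lower semicontinuous by Fatou's lemma. It is infinite off $\Omega$, and it equals the affine function $\ip p{D_0}$ on $\mathcal L_0$. Hence $\mathcal L_0$ has no endpoint, that is, $\mathcal L_0=\mathcal L$. Being affine and positive, $I$ is constant on $\mathcal L$.

For $z<z_0$ we have $|P|/|w|\le|P|+Q/|w|$ and $|P|\le\|e^{(z-z_0)A}\|$. Therefore
\[
|D_0|\le\sup_{z\le z_0}\|e^{zA}\|\,\Big(2\int_{-\infty}^0\|e^{zA}\|\,dz+I(p)\Big).
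\]
As $p\to\infty$ along $\mathcal L$, we have $z_0\to-\infty$, and the right side tends to $0$. This contradicts $D_0\ne0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:groups}
Let $\Sigma$ be a connected ruled surface of constant mean curvature $H$ in $M$.
\begin{itemize}
\item[(1)] If $M$ is of type {\rm(U)}, then $H=0$ and $\Sigma$ is a part of a helicoid \eqref{helU}.
\item[(2)] If $M$ is of type {\rm(N)}, then either $H=0$ and $\Sigma$ is a part of a vertical plane, or $2|H|=|\tr A|$ and $\Sigma$ is a part of a plane $z=\mathrm{const}$. The latter planes are ruled if and only if $\det(A+A^*)\le0$.
\end{itemize}
\end{thm}

\begin{proof}
Lemmas \ref{lem:const}, \ref{lem:ell} and \ref{lem:hyp} give (1). Lemmas \ref{lem:const}, \ref{lem:hyp}, \ref{lem:neg} and \ref{lem:pos} give the alternative in (2). A plane $z=\mathrm{const}$ has shape operator $S$. It is ruled exactly when $\ip{Sv}v=0$ for some $v\ne0$.
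\end{proof}

For example, take $\mathrm{Sol}^3$ with the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. The frame of type (U) consists of $\partial_z$ and $(e^{-z}\partial_x\pm e^z\partial_y)/\sqrt2$. Up to isometries, the ruled surfaces of constant mean curvature are therefore the parts of the planes $\alpha x+\beta y=0$, the plane $z=0$, and the surface $y=xe^{2z}$.

\section{Ruled surfaces in $\E(\kappa,\tau)$}

\subsection{A frame along the rulings}
Put $d=\kappa-4\tau^2\ne0$, and let $\xi$ be the unit vertical Killing field. We recall from \cite{D} that $\nabla_u\xi=\tau u\times\xi$, and that the plane with unit normal $\bn$ has sectional curvature $\tau^2+d\ip\bn\xi^2$. A \emph{vertical cylinder} is a surface tangent to $\xi$. It is ruled by fibres, and $2H$ is the geodesic curvature of its base curve.

The function $\nu=\ip T\xi$ depends only on $s$. Suppose $\nu^2<1$ and write
\[
\rho=\sqrt{1-\nu^2},\quad\xi=\nu T+\rho N_1,\quad N_2=T\times N_1,\quad J=xN_1+yN_2 .
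\]
Then $\nabla_TN_1=\tau N_2$ and $\nabla_TN_2=-\tau N_1$. The Jacobi operator is diagonal in this frame, with entries $\tau^2$ and $\tau^2+d\rho^2$. A prime now denotes $\partial_t$. We have
\[
\nabla_JT=\nabla_TJ=(x'-\tau y)N_1+(y'+\tau x)N_2 .
\]
Put $r=y'+2\tau x$ and $\delta=\nu_s/\rho$. The $T$- and $N_2$-components of $\nabla_J\xi=\tau J\times\xi$ give $\delta=x'-2\tau y$ and $\ip{\nabla_JN_1}{N_2}=-\nu r/\rho$. Together with the Jacobi equation, this yields
\begin{gather}
x'=2\tau y+\delta,\qquad y'=r-2\tau x,\qquad r'=-d\rho^2y,\label{sysE}\\
\Phi=W-\frac\nu\rho\,rF,\qquad W=xy_s-yx_s,\quad F=x^2+y^2.\label{PhiE}
\end{gather}
In particular $y''=\omega^2y-2\tau\delta$, where $\omega^2=-d\rho^2-4\tau^2$. The patch lies in a vertical cylinder exactly when $y\equiv0$.

\subsection{Invariant ruled surfaces}\label{sec:ex}
Let $\gamma$ be a nonvertical geodesic. A Killing field which vanishes at a point generates rotations about a fibre, so a nonzero Killing field cannot vanish along $\gamma$. The Killing fields orthogonal to $\gamma$ form a three dimensional space, and their flows preserve $\nu$. Hence every solution of \eqref{sysE} along $\gamma$ with $\delta=0$ is the restriction of a unique Killing field $Y$. If $\varphi_s$ is its flow, the surface $\varphi_s(\gamma(t))$ has $x,y,r$ independent of $s$.

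Conversely, every ruled surface with $\nu,x,y,r$ independent of $s$ has this form. Indeed these data determine $J$ and $\nabla_JT$ in terms of $T$, so they give an ordinary differential equation for the curve $s\mapsto T(s,0)$ in the unit tangent bundle.

Now let $0<4H^2<4\tau^2-\kappa$. Take a geodesic $\gamma$ with $\nu^2=4H^2/(4\tau^2-\kappa)$, and put $k=\rho\sqrt{-d}=\sqrt{4\tau^2-\kappa-4H^2}$. The solutions of \eqref{sysE} with $\delta=0$ and $r=k\sqrt F>0$ are $(x,y,r)=f\cdot(\cos\theta,\sin\theta,k)$, where
\begin{equation}\label{theta}
\theta'=k\cos\theta-2\tau,\qquad f'=kf\sin\theta,\qquad f>0 .
\end{equation}
We denote the corresponding surface $\varphi_s(\gamma(t))$ by $\Sigma_{H,\theta}$. Its metric $dt^2+f^2ds^2$ is complete. By \eqref{PhiE}, $\Phi=-\nu\sqrt{-d}\,F^{3/2}$, so its mean curvature is $\pm H$.

\subsection{The classification}

\begin{lemma}\label{lem:E}
If $\Sigma$ is not a part of a vertical cylinder, then $\nu$ is constant and $W\equiv0$.
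\end{lemma}

\begin{proof}
We may assume $\nu^2<1$ and $y\not\equiv0$. Suppose $\delta\ne0$. Then we may also assume $\nu\omega(h^2+d\nu^2)\ne0$, and $y=2\tau\delta/\omega^2+\alpha e^{\omega t}+\beta e^{-\omega t}$. If $\alpha\ne0$, let $\omega t\to+\infty$. Then
\[
x/y\to2\tau/\omega,\quad r/y\to-d\rho^2/\omega,\quad F/y^2\to-d\rho^2/\omega^2,\quad W=O(ty^2).
\]
Now \eqref{cmc} gives $h^2=-d\nu^2$, which we excluded. So $\alpha=0$, and likewise $\beta=0$. Thus $y$ is a nonzero constant along each ruling, and $\tau\ne0$. Also $x'=-d\rho^2\delta/\omega^2\ne0$ and $r=2\tau x$. Then $F$ has simple zeros and $\Phi$ has degree $3$ in $t$, contrary to Lemma \ref{lem:growth}.

So $\delta\equiv0$, and $\omega$ is constant. By \eqref{PhiE}, $W=gF$ with $g=\nu r/\rho+h\sqrt F$. Suppose first that $\omega\ne0$, and put $\zeta=e^{\omega t}$. Then
\[
y=\alpha\zeta+\beta\zeta^{-1},\qquad x=x_0+\frac{2\tau}\omega(\alpha\zeta-\beta\zeta^{-1}).
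\]
So $W$ is a combination of $\zeta^{-1},1,\zeta$. The coefficients of $\zeta^2$ and $\zeta^{-2}$ in $F$ are $-d\rho^2\alpha^2/\omega^2$ and $-d\rho^2\beta^2/\omega^2$. If $h\ne0$, then $\sqrt F$ is rational in $\zeta$, hence a Laurent polynomial. So $g$ is a Laurent polynomial in every case. If $\alpha\beta\ne0$, the relation $W=gF$ forces $W=0$. If $\beta\equiv0$, then $F,g,W$ are polynomials with $\deg W<\deg F=2$, so $W=0$ again. The case $\alpha\equiv0$ is symmetric.

If $\omega=0$, then $\tau\ne0$, $y=y_0+y_1t$ and $x=x_0+2\tau y_0t+\tau y_1t^2$. As before $g$ is a polynomial, now in $t$, and $\deg W<\deg F$. Hence $W=0$.
\end{proof}

\begin{thm}\label{thm:E}
Let $\Sigma$ be a connected ruled surface of constant mean curvature $H$ in $\E(\kappa,\tau)$, $\kappa\ne4\tau^2$. If $H=0$, then $\Sigma$ is a part of a helicoid with horizontal rulings. If $H\ne0$, then either $\Sigma$ is a part of a vertical cylinder over a curve of constant geodesic curvature $2H$, or $4H^2<4\tau^2-\kappa$ and $\Sigma$ is a part of a surface $\Sigma_{H,\theta}$.
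\end{thm}

\begin{proof}
A minimal vertical cylinder is the helicoid swept out by a horizontal geodesic under vertical translations. So assume $y\not\equiv0$, which implies $r\not\equiv0$. By Lemma \ref{lem:E}, the direction of $(x,y)$ is independent of $s$, and
\begin{equation}\label{last}
\nu r=-h\rho\sqrt F .
\end{equation}

Let $h=0$. Then $\nu=0$. If $x\equiv0$, then $\tau=0$ and $\Sigma$ lies in a horizontal slice, which is a helicoid. Otherwise, the equation $x'=2\tau y$ shows that the factor of proportionality between $(x,y)(s,\cdot)$ and $(x,y)(0,\cdot)$ does not depend on $t$. After a change of the parameter $s$, the data are independent of $s$. So $X=\varphi_s(\gamma(t))$ with $\gamma$ horizontal and $Y\perp\gamma$. If $R$ is the half-turn about $\gamma$, the Killing field $R_*Y+Y$ vanishes along $\gamma$. Hence $R_*Y=-Y$, and $\Sigma$ is a part of a helicoid.

Let $h\ne0$. Then $\nu\ne0$. Square \eqref{last} and differentiate, using $F'=2yr$ and $r'=-d\rho^2y$. This gives $h^2=-d\nu^2$. Hence $4H^2<4\tau^2-\kappa$ and $r^2=k^2F$. Replacing $s$ by $-s$ if necessary, we have $r=k\sqrt F$. So \eqref{theta} holds with $\theta$ independent of $s$, and a change of the parameter $s$ makes $f$ independent of $s$ too. Thus $\Sigma$ is a part of $\Sigma_{H,\theta}$.
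\end{proof}

\subsection{All homogeneous three-manifolds}

\begin{thm}\label{thm:all}
Let $\Sigma$ be a connected ruled surface of constant mean curvature $H$ in a simply connected homogeneous Riemannian three-manifold. If $H=0$, then $\Sigma$ is a part of a helicoid. If $H\neq0$, then $\Sigma$ is a part of one of the following:
\begin{itemize}
\item[(1)] a circular cylinder in $\R^3$, or a product of two circles in $\mathbb S^3$;
\item[(2)] a vertical cylinder in $\E(\kappa,\tau)$ over a curve of curvature $2H$;
\item[(3)] a surface $\Sigma_{H,\theta}$ in $\E(\kappa,\tau)$, where $4H^2<4\tau^2-\kappa$;
\item[(4)] a plane $z=\mathrm{const}$ in a group of type {\rm(N)} with $\det(A+A^*)\le0$.
\end{itemize}
\end{thm}

\begin{proof}
By Theorems \ref{thm:groups} and \ref{thm:E}, only the space forms remain, and there the result is classical. A ruled minimal surface in a space form is totally geodesic, or it is swept out by a geodesic under a screw motion whose axis it meets orthogonally \cite{La}, \cite{BDJ}. These surfaces are helicoids.

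For completeness, let $h\ne0$ and let $K_0$ be the ambient curvature. The quantity $m=\ip{\nabla_TJ}{T\times J}$ is constant along each ruling, and
\[
F(\tfrac12F''+K_0F)-\tfrac14F'^2=m^2 .
\]
The function $F$ is a quadratic polynomial, or a combination of $1$ and $e^{\pm2\sqrt{-K_0}\,t}$. If $m\ne0$, all its complex zeros are simple, so it has none by Lemma \ref{lem:growth}. The displayed equation then forces $F'=0$. If $m\equiv0$, the Codazzi equation gives $hF'=0$. In both cases the shape operator has determinant $-m^2/F^2=-K_0$. So $K_0\geq0$ and the principal curvatures are distinct constants, which gives (1).
\end{proof}

\subsection{Remark}
If $4H^2+\kappa>0$, then $k<2|\tau|$ and the solutions $\theta$ of \eqref{theta} differ, modulo $2\pi$, only by translations in $t$. So there is exactly one surface $\Sigma_{H,\theta}$ up to isometries. In $\mathrm{Nil}^3$, with the metric $dx^2+dy^2+(dz+\frac12(y\,dx-x\,dy))^2$ of \cite{K1}, it is
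\[
x+iy=\frac{e^{is}(1+\rho e^{i\nu t})}{\nu},\qquad
z=\frac s2+\frac{(1+\nu^2)\nu t+\rho\sin\nu t}{2\nu^2},
\]
where $\nu=2H\in(0,1)$ and $\rho=\sqrt{1-\nu^2}$. It is one of the screw motion surfaces of \cite{FMP}. Its rulings are neither horizontal nor vertical, in contrast with the minimal case of \cite{K1}. In $\mathbb H^2\times\R$ the surfaces $\Sigma_{H,\theta}$ have constant curvature $4H^2+\kappa$, so they are the two non-cylindrical surfaces of the classification in \cite{DDV}.

\begin{thebibliography}{KKSY}
\bibitem[BDJ]{BDJ} J. L. M. Barbosa, M. Dajczer, L. P. Jorge, \emph{Minimal ruled submanifolds in spaces of constant curvature}, Indiana Univ. Math. J. 33 (1984), 531--547.
\bibitem[D]{D} B. Daniel, \emph{Isometric immersions into 3-dimensional homogeneous manifolds}, Comment. Math. Helv. 82 (2007), 87--131.
\bibitem[DDV]{DDV} B. Daniel, I. Domingos, F. Vit\'orio, \emph{Constant mean curvature isometric immersions into $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$ and related results}, arXiv:1911.12630.
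\bibitem[ER]{ER} J. M. Espinar, H. Rosenberg, \emph{Complete constant mean curvature surfaces in homogeneous spaces}, arXiv:0903.2439.
\bibitem[F]{F} T. F. Ferreira, \emph{Ruled minimal surfaces in the 3-dimensional solvable group}, arXiv:2608.05344.
\bibitem[FMP]{FMP} C. Figueroa, F. Mercuri, R. Pedrosa, \emph{Invariant surfaces of the Heisenberg groups}, Ann. Mat. Pura Appl. 177 (1999), 173--194.
\bibitem[Ka]{Ka} P. K\"ase, \emph{Screw motion surfaces of constant mean curvature in homogeneous 3-manifolds}, arXiv:2203.10968.
\bibitem[KKSY]{KKSY} Y. W. Kim, S.-E. Koh, H. Shin, S.-D. Yang, \emph{Helicoids in $\mathbb S^2\times\R$ and $\mathbb H^2\times\R$}, Pacific J. Math. 242 (2009), 281--297.
\bibitem[K1]{K1} Y. W. Kim, S.-E. Koh, H. Y. Lee, H. Shin, S.-D. Yang, \emph{Ruled minimal surfaces in the three dimensional Heisenberg group}, arXiv:0906.1246; Pacific J. Math. 261 (2013), 477--496.
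\bibitem[K2]{K2} H. Shin, Y. W. Kim, S.-E. Koh, H. Y. Lee, S.-D. Yang, \emph{Ruled minimal surfaces in the Berger sphere}, Differential Geom. Appl. 40 (2015), 209--222.
\bibitem[K3]{K3} Y. W. Kim, S.-E. Koh, H. Y. Lee, H. Shin, S.-D. Yang, \emph{Helicoidal Killing fields, helicoids and ruled minimal surfaces in homogeneous three-manifolds}, J. Korean Math. Soc. 55 (2018), 1235--1255.
\bibitem[La]{La} H. B. Lawson, \emph{Complete minimal surfaces in $S^3$}, Ann. of Math. 92 (1970), 335--374.
\bibitem[Lo]{Lo} R. L\'opez, \emph{Invariant surfaces in $\mathrm{Sol}_3$ with constant mean curvature and their computer graphics}, arXiv:1112.2480.
\bibitem[LN]{LN} R. L\'opez, A. Nistor, \emph{Surfaces in $\mathrm{Sol}_3$ space foliated by circles}, arXiv:1410.2513.
\bibitem[MS]{MS} J. M. Manzano, R. Souam, \emph{The classification of totally umbilical surfaces in homogeneous 3-manifolds}, arXiv:1302.2876.
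\bibitem[MP]{MP} W. H. Meeks III, J. P\'erez, \emph{Constant mean curvature surfaces in metric Lie groups}, Contemp. Math. 570 (2012), 25--110.
\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.
\bibitem[P]{P} J. Plehnert, \emph{Constant mean curvature $k$-noids in homogeneous manifolds}, arXiv:1306.0219.
\bibitem[WW]{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
\end{thebibliography}
\end{document}
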